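\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\I}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cy}{\chi_{\mathrm{cy}}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\tH}{\widetilde H}

\begin{document}
\title[The two-variable exceptional zero conjecture]
{On the two-variable exceptional zero conjecture for twists that are not self-dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

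\begin{abstract}
Consider an elliptic curve $A/\Q$ and an odd prime $p$ of split multiplicative
reduction. We determine the order of vanishing of the Mazur--Kitagawa $p$-adic
$L$-function of $A$ over an abelian $p$-extension $F$ of $\Q$. The main
assumptions are that $\Sha(A/F)[p^\infty]$ is finite, that $A(F)\otimes\Q$ embeds
in the permutation module on the primes above $p$, and, for $p>3$, that $\mu=0$.
The new case is that of a rank-one twist of order greater than two, where no
Heegner point is available.
\end{abstract}
\maketitle

\section*{Introduction}

Fix an elliptic curve $A/\Q$ of conductor $Np$, where $p$ is an odd prime of split
multiplicative reduction. Let $\chi$ be a primitive Dirichlet character of
conductor prime to $Np$. Write $F_\chi$ for the field cut out by $\chi$, and
$r(\chi)$ for the multiplicity of $\chi$ in $A(F_\chi)\otimes\C$. Put $e(\chi)=1$
if $\chi(p)=1$, and $e(\chi)=0$ otherwise.

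According to Mazur, Tate and Teitelbaum \cite{MTT}, the $p$-adic $L$-function
$L_p(A,\chi,s)$ should vanish to order $r(\chi)+e(\chi)$ at $s=1$. This function is
the restriction to $k=2$ of the Mazur--Kitagawa $p$-adic $L$-function
$L_p(\chi,k,s)$ of the Hida family through $A$. We call
\[
   \ord_{(k,s)=(2,1)}L_p(\chi,k,s)\stackrel{?}{=}r(\chi)+e(\chi)
\]
the \emph{two-variable exceptional zero conjecture}.

Suppose that $r(\chi)=e(\chi)=1$. If $\chi^2=1$, Bertolini and Darmon \cite{BD}
express the second derivative of $L_p(\chi,k,k/2)$ through a Heegner point, and the
conjecture follows in analytic rank one. If $\chi^2\ne1$, the twist is not
self-dual, no sign forces the vanishing, and no Gross--Zagier formula is known.
This note treats that situation. It arises, for instance, in the study of cubic
twists \cite{FKK}.

\subsection*{The main result}
Write $\bar\rho$ for the representation of $G_\Q$ on $A[p]$. For an abelian field
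$F$ unramified at the primes dividing $Np$, set
$L_p(F,k,s)=\prod_\chi L_p(\chi,k,s)$, where $\chi$ runs over the characters of
$\mathrm{Gal}(F/\Q)$. Let $S_p(F)$ be the set of primes of $F$ above $p$.

\begin{thA}
Let $F/\Q$ be an abelian $p$-extension, unramified at the primes dividing $Np$.
Suppose that:
\begin{itemize}
\item[1.] $\bar\rho$ is irreducible;
\item[2.] $\bar\rho$ is ramified at some prime $\ell\Vert N$;
\item[3.] $p=3$, or the $p$-adic $L$-function of $A/\Q$ has $\mu$-invariant zero;
\item[4.] $\Sha(A/F)[p^\infty]$ is finite, and $A(F)\otimes\Q$ is isomorphic to a
$\mathrm{Gal}(F/\Q)$-submodule of $\Q[S_p(F)]$.
\end{itemize}
Then
\[
   \ord_{(k,s)=(2,1)}L_p(F,k,s)=\mathrm{rank}_\Z A(F)+\#S_p(F).
\]
\end{thA}

The second condition in 4 says that $r(\chi)\le e(\chi)$ for every $\chi$. It allows
ranks as large as $[F:\Q]$. The vanishing of $\mu$ is a condition on $A/\Q$ alone.
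Greenberg \cite{Gr} conjectures it under 1, and when it holds a finite computation
with modular symbols confirms it.

Theorem A rests on a statement about a single twist. Let $\Sel_\chi$ be the
Bloch--Kato Selmer group of $V_\chi=V_p(A)\otimes\chi$ over $\Q$, and let $\res_p$
denote restriction to $G_{\Q_p}$.

\begin{thB}
Suppose that $\bar\rho$ is irreducible and that $\chi(p)=1$. Consider the statements:
\begin{itemize}
\item[(a)] $L_p(\chi,k,s)$ vanishes to order exactly two at $(2,1)$, and so does
its restriction to the line $s=k/2$;
\item[(b)] $\dim\Sel_\chi=1$, and $\res_p$ is non-zero on $\Sel_\chi$ and on
$\Sel_{\bar\chi}$;
\item[(c)] $r(\chi)=\dim\Sel_\chi=1$.
\end{itemize}
Each of \textup{(a)} and \textup{(c)} implies \textup{(b)}. Moreover \textup{(b)}
implies \textup{(a)} if the cyclotomic main conjecture $(\mathrm{MC}_\chi)$ of
Section \ref{sec:statements} holds. It does hold if $\chi$ has $p$-power order and
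hypotheses $1$--$3$ of Theorem A are satisfied.
\end{thB}

Thus, granting $(\mathrm{MC}_\chi)$ and $r(\chi)\ge1$, statement (a) holds exactly
when $r(\chi)=1$ and the corresponding isotypic part of
$V_p\Sha(A/F_\chi)$ is zero.

\begin{remark}
These results fall short of the full conjecture. For characters whose order is not a
power of $p$, the implication (b)$\Rightarrow$(a) is conditional on
$(\mathrm{MC}_\chi)$. The case $r(\chi)>e(\chi)$ is not treated. Nor do we determine
the order of vanishing on the line $k=2$, or that of the complex $L$-function.
\end{remark}

\subsection*{Outline of the proof}

\subsubsection*{Step I: an algebraic $p$-adic $L$-function}
Nekov\'a\v r's Selmer complex \cite{Ne} for the two-variable deformation of $V_\chi$
is given by a square matrix. We denote its determinant by $\cF_\chi(k,s)$.

\subsubsection*{Step II: comparison with $L_p$}
Kato's divisibility in weights $\kappa>2$ and Weierstrass preparation show that
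$\cF_\chi$ divides $L_p(\chi,k,s)$ near $(2,1)$. Under $(\mathrm{MC}_\chi)$ the
quotient is a unit. A character of $p$-power order is congruent to the trivial one,
so in that case $(\mathrm{MC}_\chi)$ follows from the theorem of Skinner--Urban when
$\mu=0$. This last deduction is the method of Greenberg--Vatsal \cite{GV}, applied to
such twists by Matsuno \cite{Ma} and Pollack--Weston \cite{PW}.

\subsubsection*{Step III: the central critical line}
Under (b), no non-zero class in the extended Selmer group deforms to first order along
$s=k/2$. A class with non-zero logarithm is obstructed locally at $p$. The class of the
Tate period is obstructed globally, because of a class in $\Sel_{\bar\chi}$ with
non-zero logarithm. The idea comes from Venerucci's formula for the weight pairing of a
Tate period with a point, used in \cite[Section 5]{Ve1} when $\chi^2=1$. We use the two
obstructions in place of the skew-symmetry available there.

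\subsubsection*{Step IV: conclusion}
The $p$-adic analytic subgroup theorem shows that (c) implies (b). Theorem A follows on
multiplying over $\chi$.

\subsection*{Related results}
For $\chi^2=1$, Venerucci \cite{Ve1} deduces analytic rank one from algebraic rank one
and the finiteness of $\Sha[p^\infty]$. The recent preprint \cite{OA} gives such a
converse for all elliptic curves over $\Q$ and all primes. The second derivatives of
$L_p(1,k,s)$ in analytic rank one are computed in \cite{BD} and \cite{Ve2}. All these
results concern self-dual twists. We know of no earlier theorem giving the exact order
of vanishing in positive rank when $\chi^2\ne1$. The $p$-adic analytic subgroup theorem
is applied to logarithms of points in a similar way in \cite{BSW}.

\section{Hida theory}

From now on $\bar\rho$ is irreducible. Fix embeddings of $\overline\Q$ in $\C$ and in
$\overline\Q_p$. Let $L/\Q_p$ be a sufficiently large finite extension, with ring of
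integers $\cO$ and uniformiser $\pi$. Let $c$ be the conductor of $\chi$. We view
$\chi$ as the Galois character sending an arithmetic Frobenius at $\ell$ to
$\chi(\ell)$. Put $\Gamma=1+p\Z_p$ and $\Lambda=\cO[[\Gamma]]$, and let
$\langle\cdot\rangle:\Z_p^\times\to\Gamma$ be the projection. Elements of $\Lambda$
become analytic functions on the disc $|s-1|\le1$ through
$[\gamma]\mapsto\gamma^{s-1}$.

\subsection{The family and its representation}
For the following facts see \cite{Hi}, or the summary in
\cite[Sections 1 and 3.1]{Ve1}. Let $\I$ be the branch of the Hida family through the
newform $f$ of $A$. Its elements define analytic functions of $k$ on a disc $U$
centred at $2$, and we write $a_n(k)$ for the Fourier coefficients. A
\emph{classical weight} is an integer $\kappa\ge2$ in $U$ with
$\kappa\equiv2\pmod{p-1}$. For $\kappa>2$ the series $\sum a_n(\kappa)q^n$ is the
ordinary $p$-stabilisation of a newform $f_\kappa\in S_\kappa(\Gamma_0(N))$. We set
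$f_2=f$.

There is a free $\I$-module $\mathbb T$ of rank two, with an action of $G_\Q$ of
determinant $\cy\langle\cy\rangle^{k-2}$, which specialises to $T_p(A)\otimes\cO$ at
$k=2$. As a $G_{\Q_p}$-module it is an extension
\[
   0\to\mathbb T^+\to\mathbb T\to\mathbb T^-\to0
\]
of free modules of rank one. The quotient is unramified, and arithmetic Frobenius acts
on it by $a_p(k)$. Put $R=\I[[\Gamma]]$. Let $\cT_\chi$ and $\cT_\chi^\pm$ be the free
$R$-modules obtained by twisting $\mathbb T$ and $\mathbb T^\pm$ by
$\chi\langle\cy\rangle^{1-s}$. The specialisation of $\cT_\chi$ at $(2,1)$, with $p$
inverted, is $V_\chi$.

\subsection{$p$-adic $L$-functions}\label{sec:Lp}
For a classical weight $\kappa$, normalise the modular symbol of $f_\kappa$ of sign
$\chi(-1)$ so that it is integral and non-zero modulo $\pi$. It defines an $\cO$-valued
measure $\mu_{\kappa,c}$ on $(\Z/c\Z)^\times\times\Z_p^\times$ \cite[Chapter I]{MTT}. Set
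\[
   L_p(f_\kappa,\chi)=\int\chi^{-1}(x)\langle x\rangle^{s-1}\,d\mu_{\kappa,c}(x)\in\Lambda .
\]
Up to a unit of $\Lambda[1/p]$, this is the $p$-adic $L$-function of
$f_\kappa\otimes\chi$. Hypothesis 3 refers to the condition $\pi\nmid L_p(f,1)$.

The function $L_p(\chi,k,s)$ is analytic near $(2,1)$. For classical $\kappa$ close to
$2$, its restriction to $k=\kappa$ is a non-zero constant multiple of
$L_p(f_\kappa,\chi)$; see \cite{GS}, \cite{Ki} and \cite[Section 1]{BD}. By Rohrlich's
theorem \cite{Ro}, $L_p(f,\chi)\ne0$.

Let $S$ be a finite set of primes containing those which divide $Npc$. For $\ell\ne p$ put
\[
   E_\ell(\chi)=1-a_\ell(k)\chi(\ell)\ell^{-1}\langle\ell\rangle^{1-s}
   +\mathbf 1_N(\ell)\chi(\ell)^2\ell^{-1}\langle\ell\rangle^{k-2s},
\]
where $\mathbf 1_N$ is the trivial character modulo $N$. By Hasse's bound,
$E_\ell(\chi)$ does not vanish at $(2,1)$. Define
\[
   L_p^S(f_\kappa,\chi)=L_p(f_\kappa,\chi)\prod_{\ell\in S,\ \ell\ne p}E_\ell(\chi)|_{k=\kappa}.
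\]

\section{The algebraic $p$-adic $L$-function}

Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside
$S\cup\{\infty\}$. Consider the Selmer complex
\[
   C_\chi=\mathrm{Cone}\big(\RG(G_S,\cT_\chi)\to\RG(\Q_p,\cT_\chi^-)\big)[-1].
\]
It is a perfect complex of $R$-modules, and its formation commutes with passage to
quotients of $R$ \cite[Chapters 3, 4 and 6]{Ne}.

\begin{lemma}\label{lem:square}
$C_\chi$ is represented by a complex $[R^m\to R^m]$ in degrees $1$ and $2$.
\end{lemma}

\begin{proof}
Let $\bar T$ be the residual representation of $\cT_\chi$ and $\bar C$ its Selmer
complex. Since $\bar\rho$ is irreducible and odd, it is absolutely irreducible. So
neither $\bar T$ nor $\bar T^*(1)$ has non-zero $G_S$-invariants, and in particular
$H^0(\bar C)=0$. By Poitou--Tate duality $H^2(G_S,\bar T)$ surjects onto
$H^2(\Q_p,\bar T)$, hence onto $H^2(\Q_p,\bar T^-)$. Thus $H^3(\bar C)=0$.

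The global Euler characteristic of $\bar T$ and the local one of $\bar T^-$ both equal
$-1$. Therefore $H^1(\bar C)$ and $H^2(\bar C)$ have the same dimension, and a minimal
free model of $C_\chi$ has the stated form.
\end{proof}

Let $\cF_\chi\in R$ be the determinant of the differential. It generates the Fitting
ideal of $H^2(C_\chi)$, and continues to do so after any base change.

For a classical weight $\kappa$, let $T$ be the specialisation of $\cT_\chi$ at
$k=\kappa$, a free $\Lambda$-module of rank two. Let $B$ and $B^-$ be the Kummer duals
of $T$ and $T^+$. Denote by $X(f_\kappa,\chi)$ the Pontrjagin dual of
\[
   \ker\Big(H^1(G_S,B)\to H^1(\Q_p,B^-)\oplus\bigoplus_{\ell\in S,\ \ell\ne p}H^1(\Q_\ell,B)\Big).
\]
By Shapiro's lemma this kernel is a strict Greenberg Selmer group over the cyclotomic
$\Z_p$-extension. The non-strict group is defined with $H^1(I_p,B^-)$ in place of
$H^1(\Q_p,B^-)$, where $I_p$ is the inertia group.

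\begin{lemma}\label{lem:control}
\begin{itemize}
\item[(i)] For $\kappa>2$ the strict and non-strict groups coincide. If
$X(f_\kappa,\chi)$ is torsion, then
\[
   \big(\cF_\chi(\kappa,\cdot)\big)=\mathrm{char}_\Lambda X(f_\kappa,\chi)\cdot
   \prod_{\ell\in S,\ \ell\ne p}E_\ell(\chi)|_{k=\kappa}.
\]
\item[(ii)] $\cF_\chi(2,\cdot)\ne0$. If $X(f,\chi)$ is finitely generated over $\cO$, then
$\pi\nmid\cF_\chi(\kappa,\cdot)$ for every classical $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $C$ for the Selmer complex of $T$. As $H^0(G_S,B)=0$, global and local duality
\cite[Section 6.3]{Ne} give an exact sequence
\begin{equation}\label{eq:PT}
   0\to X(f_\kappa,\chi)\to H^2(C)\to
   T^+(-1)_{G_{\Q_p}}\oplus\bigoplus_{\ell\in S,\ \ell\ne p}T(-1)_{G_{\Q_\ell}}\to0 .
\end{equation}
No prime splits completely in the cyclotomic $\Z_p$-extension, so the modules on the
right are finitely generated over $\cO$. By local--global compatibility, the one at
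$\ell\ne p$ has characteristic ideal generated by $E_\ell(\chi)|_{k=\kappa}$.

The module $T^+(-1)_{I_p}$ is free of rank one over $\cO$, with Frobenius acting by
$\chi(p)a_p(\kappa)^{-1}$. For $\kappa>2$ this number is not $1$, because
$a_p(\kappa)$ has complex absolute value $p^{(\kappa-1)/2}$. So the Frobenius
coinvariants are finite and the Frobenius invariants are zero. The latter are dual to
the kernel of $H^1(\Q_p,B^-)\to H^1(I_p,B^-)$. This proves (i).

The module $X(f,\chi)$ is torsion by the theorem of Kato and Rohrlich
\cite[Theorem 1.5]{Gr}. By \eqref{eq:PT}, $\cF_\chi(2,\cdot)\ne0$. If $X(f,\chi)$ is
finitely generated over $\cO$, so is $H^2(C)$, and then $\pi\nmid\cF_\chi(2,\cdot)$.
Finally, the reduction of $\cF_\chi(\kappa,\cdot)$ modulo $\pi$ is the reduction of
$\cF_\chi$ modulo the maximal ideal of $\I$. It is therefore independent of $\kappa$.
\end{proof}

\section{The theorems of Kato and Skinner--Urban}

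\subsection{Statements}\label{sec:statements}
The first result is \cite[Theorem 17.4]{Ka} for the newform $f_\kappa\otimes\chi$, which
is ordinary and has level prime to $p$.

\begin{theo}[Kato]\label{th:kato}
For every classical $\kappa>2$, the module $X(f_\kappa,\chi)$ is torsion, and its
characteristic ideal divides $L_p(f_\kappa,\chi)$ in $\Lambda[1/p]$.
\end{theo}

The second is the main conjecture of \cite{SU}. We use the form given in
\cite[Theorem A]{Sk}, which allows $p$ to divide the level.

\begin{theo}[Skinner--Urban, Skinner]\label{th:su}
Assume hypotheses $1$ and $2$ of Theorem A, and let $\kappa\ge2$ be classical. The dual
of the non-strict Selmer group of $f_\kappa$ is torsion, and $L_p(f_\kappa,1)$ generates
its characteristic ideal in $\Lambda$.
\end{theo}

The hypothesis in Theorem B is the following.
\begin{itemize}
\item[$(\mathrm{MC}_\chi)$] There are classical weights $\kappa>2$, arbitrarily close to $2$
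in $\Z_p$, for which $L_p(f_\kappa,\chi)$ generates the characteristic ideal of
$X(f_\kappa,\chi)$ in $\Lambda[1/p]$.
\end{itemize}

\subsection{Twists of $p$-power order}
We begin by showing that $\mu=0$ when $p=3$. The argument is in the tradition of
Ash--Stevens \cite{AS}, and we claim no novelty for it.

\begin{lemma}\label{lem:three}
If $p=3$, then $\pi\nmid L_p(f,1)$.
\end{lemma}

\begin{proof}
Let $\phi\ne0$ be the reduction modulo $3$ of the even modular symbol of $f$. Let $G$ be
the group of matrices in $\mathrm{GL}_2(\Z[1/3])$ which have positive determinant and are
upper triangular modulo $N$. Since $f$ is new at $3$ and $a_3=1$, the rule
\[
   \nu\{x,y\}(\gamma\Z_3)=\phi\{\gamma^{-1}x,\gamma^{-1}y\}\qquad(\gamma\in G)
\]
defines a $G$-equivariant modular symbol. Its values are $\mathbf F_3$-valued measures of
total mass zero on $\mathbf P^1(\Q_3)$ \cite{Da}.

Suppose that $\pi\mid L_p(f,1)$. As $\phi$ is even and
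$\Z_3^\times=\{\pm1\}\times\Gamma$, the measure $\nu\{0,\infty\}$ restricts to zero on
$\Z_3^\times$. It is invariant under multiplication by $3$, so it equals
$t(\delta_0-\delta_\infty)$ for some $t\in\mathbf F_3$.

The symbol $\nu'\{x,y\}=\nu\{x,y\}-t(\delta_x-\delta_y)$ is again $G$-equivariant, and
$\nu'\{0,\infty\}=0$. Hence the $\gamma\in G$ with $\nu'\{\infty,\gamma\infty\}=0$ form a
subgroup containing the stabilisers of $0$ and $\infty$. By Vaserstein's theorem
\cite{Va}, \cite{Li}, the group generated by the upper and lower unipotent matrices of
$G$ contains $\Gamma_1(3N)$. For $\gamma\in\Gamma_1(3N)$ we have
$\gamma\infty\notin\Z_3$, so evaluation on $\Z_3$ gives $\phi\{\infty,\gamma\infty\}=0$.

Thus $\phi$ is a boundary symbol for $\Gamma_1(3N)$. It follows that
$a_\ell\equiv1+\ell\pmod3$ for all primes $\ell\equiv1\pmod{3N}$. By Chebotarev's theorem,
$\bar\rho(G_{\Q(\mu_{3N})})$ is a unipotent normal subgroup of the image of $\bar\rho$.
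It is trivial by irreducibility. So $\bar\rho$ has abelian image, which contradicts
absolute irreducibility.
\end{proof}

\begin{proposition}\label{prop:mc}
Assume hypotheses $1$--$3$ of Theorem A. Then $(\mathrm{MC}_\chi)$ holds for every $\chi$
of $p$-power order.
\end{proposition}

\begin{proof}
We use the same set $S$, consisting of the prime divisors of $Npc$, for $\chi$ and for the
trivial character. By hypothesis 3 and Lemma \ref{lem:three}, $\pi\nmid L_p(f,1)$.
Theorem \ref{th:su} for $\kappa=2$ then shows that $X(f,1)$ is finitely generated over
$\cO$.

Fix a classical $\kappa>2$. For $g,h\in\Lambda$, write $g\sim h$ if $g$ and $h$ generate the
same ideal of $\Lambda/\pi$. We claim that
\begin{equation}\label{eq:cong}
   \cF_\chi(\kappa,\cdot)\sim\cF_1(\kappa,\cdot)\sim L_p^S(f_\kappa,1)\sim L_p^S(f_\kappa,\chi).
\end{equation}
The first relation holds because $\cT_\chi/\pi=\cT_1/\pi$. The second follows from Theorem
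\ref{th:su} and Lemma \ref{lem:control}(i).

For the third, note that $\chi$ is even, and that $c$ is a product of distinct primes
$\ell\equiv1\pmod p$. The distribution relations for $\mu_{\kappa,c}$ give
\[
   L_p(f_\kappa,\chi)\sim\int\langle x\rangle^{s-1}d\mu_{\kappa,c}\sim
   L_p(f_\kappa,1)\prod_{\ell\mid c}
   \big(a_\ell(\kappa)-\langle\ell\rangle^{s-1}-\langle\ell\rangle^{1-s}\big).
\]
For $\ell\mid c$, the factor at $\ell$ is $\sim E_\ell(1)|_{k=\kappa}$, whereas
$E_\ell(\chi)=1$. For $\ell\mid N$ we have $E_\ell(\chi)\equiv E_\ell(1)\pmod\pi$. This
proves \eqref{eq:cong}.

By Lemma \ref{lem:control}(ii), none of the terms of \eqref{eq:cong} is divisible by $\pi$.
By Theorem \ref{th:kato} and Lemma \ref{lem:control}(i), $\cF_\chi(\kappa,\cdot)$ divides
$L_p^S(f_\kappa,\chi)$ in $\Lambda[1/p]$, and hence in $\Lambda$. The quotient is a unit
modulo $\pi$ by \eqref{eq:cong}, so it is a unit. It remains only to cancel the Euler
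factors.
\end{proof}

\subsection{Passing to two variables}
Let $\mathscr R$ be the local ring of germs at $(2,1)$ of analytic functions with
coefficients in $L$.

\begin{proposition}\label{prop:div}
For any $\chi$, there is $g_\chi\in\mathscr R$ such that
$L_p(\chi,k,s)=g_\chi\cdot\cF_\chi$. If $(\mathrm{MC}_\chi)$ holds, then
$g_\chi(2,1)\ne0$.
\end{proposition}

\begin{proof}
Neither $L_p(\chi,2,s)$ nor $\cF_\chi(2,s)$ is identically zero. Choose a closed disc $D$
about $s=1$ on which each of these two series is strictly dominated by its lowest term.
Let $U'$ be a sufficiently small closed disc about $k=2$. Then the $E_\ell(\chi)$ are
units on $U'\times D$, and Weierstrass preparation gives
\[
   L_p(\chi,k,s)=u_1W_1,\qquad \cF_\chi=u_2W_2 .
\]
Here the $u_i$ are units on $U'\times D$, and the $W_i$ are monic polynomials in $s-1$ whose
coefficients are analytic on $U'$.

By Theorem \ref{th:kato} and Lemma \ref{lem:control}(i), $W_2(\kappa,s)$ divides
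$W_1(\kappa,s)$ for every classical $\kappa>2$ in $U'$. So the coefficients of the
remainder of $W_1$ modulo $W_2$ have infinitely many zeros in $U'$, and they vanish
identically.

Under $(\mathrm{MC}_\chi)$ we have $W_1(\kappa,s)=W_2(\kappa,s)$ for some $\kappa\in U'$.
Then $W_1$ and $W_2$ have the same degree, so they are equal.
\end{proof}

\section{The central critical line}

In this section we write $V=V_\chi$, and $V^\pm$ for the corresponding specialisations of
$\cT_\chi^\pm$.

\subsection{Extended Selmer groups}
The torsion of $A$ over a non-archimedean local field is finite. Together with local
duality and the Euler characteristic formula, this shows that $\RG(\Q_\ell,V)$ is acyclic
for $\ell\ne p$.

By Tate's uniformisation, $H^1_f(\Q_p,V)$ is the image of $H^1(\Q_p,V^+)$. It is a line in
the plane $H^1(\Q_p,V)$, and its annihilator under local duality is
$H^1_f(\Q_p,V_{\bar\chi})$.

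Let $\tH^i$ be the cohomology of the Selmer complex of $V$. There is an exact sequence
\begin{equation}\label{eq:les}
   0\to H^0(\Q_p,V^-)\to\tH^1\to H^1(G_S,V)\xrightarrow{\ \partial\ }
   H^1(\Q_p,V^-)\xrightarrow{\ \iota\ }\tH^2 ,
\end{equation}
in which $\ker\partial=\Sel_\chi$. With Lemma \ref{lem:square} this gives
\[
   n:=\dim\tH^1=\dim\tH^2=\dim\Sel_\chi+e(\chi).
\]

A minimal model of $C_\chi\otimes_R\mathscr R$ is given by an $n\times n$ matrix $\Phi$
vanishing at $(2,1)$. Its determinant equals $\cF_\chi$ up to a unit. In particular
\begin{equation}\label{eq:lower}
   \ord_{(2,1)}\cF_\chi\ge n,
\end{equation}
and $\cF_\chi$ is a unit of $\mathscr R$ if $n=0$.

For $v=(a,b)\in L^2$, the substitution $(k,s)=(2+a\varepsilon,1+b\varepsilon)$ with
$\varepsilon^2=0$ defines a first-order deformation $V_v$ of $V$. Let
$\beta_v:\tH^1\to\tH^2$ be the connecting map attached to $0\to V\to V_v\to V\to0$. The
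same substitution turns $\Phi$ into $\varepsilon\beta_v$. Hence
\begin{equation}\label{eq:bock}
   \ord_{t=0}\cF_\chi(2+at,1+bt)=n\iff\beta_v\text{ is bijective}.
\end{equation}

\subsection{The two obstructions}
Assume now that $\chi(p)=1$, so that $V^-=L$ and $V^+=L(1)$. By Kummer theory and local
duality, the planes
\[
   H^1(\Q_p,V^+)=\Q_p^\times\widehat\otimes L
   \qquad\text{and}\qquad
   H^1(\Q_p,V^-)=\mathrm{Hom}_{\mathrm{cont}}(G_{\Q_p},L)
\]
are dual under the cup product. The class of the extension $V$ is the Tate period $q$. It is
non-zero in $\Q_p^\times\widehat\otimes L$, since $\ord_p(q)>0$.

Restriction at $p$ defines a morphism $C_\chi\to\RG(\Q_p,\cT_\chi^+)$, and so maps
$\wp:\tH^i\to H^i(\Q_p,V^+)$. Let $\tilde q\in\tH^1$ be the image of
$1\in H^0(\Q_p,V^-)$. The composite
\[
   \RG(\Q_p,\cT_\chi^-)[-1]\to C_\chi\to\RG(\Q_p,\cT_\chi^+)
\]
is the local connecting morphism, up to sign. Therefore
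\begin{equation}\label{eq:wp}
   \wp(\tilde q)=\pm q,\qquad \wp(\iota(\eta))=\pm\,\eta\cup q .
\end{equation}
The kernel of $H^1(\Q_p,V^+)\to H^1(\Q_p,V)$ is $Lq$. So if $y\in\tH^1$ has image
$\bar y\in\Sel_\chi$, then
\begin{equation}\label{eq:loc}
   \wp(y)\in Lq\iff\res_p(\bar y)=0 .
\end{equation}

Write the characters of $V_v^+$ and $V_v^-$ as $\cy(1+\varepsilon\psi_v^+)$ and
$1+\varepsilon\psi_v^-$. The corresponding local connecting maps are the cup products with
$\psi_v^\pm$. Both morphisms in the composite above are defined over $R$, so they are
compatible with connecting maps. Thus
\begin{equation}\label{eq:obs}
   \beta_v(\tilde q)=\pm\,\iota(\psi_v^-),\qquad
   \wp(\beta_v(y))=\pm\,\psi_v^+\cup\wp(y).
\end{equation}

The tangent vector to the line $s=k/2$ is $v=(2,1)$. For this vector we write
$\beta=\beta_v$ and $\psi=\psi_v^-$. The determinant of the representation is constant
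along the line, so $\psi_v^+=-\psi$.

\begin{lemma}\label{lem:psi}
The lines $L\psi$ and $Lq$ are the annihilators of one another. Moreover,
$\iota(\psi)\ne0$ if and only if $H^1(G_S,V)=\Sel_\chi$.
\end{lemma}

\begin{proof}
The first assertion is the computation of Greenberg and Stevens \cite{GS}. On $I_p$ we have
$\psi=-\log_p\cy$, so $\psi\ne0$. The extension $V_v\otimes(V_v^-)^{-1}$ lifts $q$ to a
class with coefficients in the character $\cy(1-2\varepsilon\psi)$. So the obstruction
$2\psi\cup q$ vanishes.

By \eqref{eq:les} and \eqref{eq:wp}, the space $\ker\iota=\mathrm{im}\,\partial$ annihilates
$q$. It is therefore contained in $L\psi$, and $\iota(\psi)\ne0$ precisely when
$\partial=0$.
\end{proof}

\begin{lemma}\label{lem:b}
Statement \textup{(b)} of Theorem B is equivalent to:
\begin{itemize}
\item[(b$'$)] $H^1(G_S,V)=\Sel_\chi$, this space is a line, and $\res_p$ is injective on it.
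\end{itemize}
\end{lemma}

\begin{proof}
The local cohomology away from $p$ is zero. By global reciprocity, the images of
$H^1(G_S,V_\chi)$ and $H^1(G_S,V_{\bar\chi})$ at $p$ are therefore orthogonal. So if
$\res_p$ is non-zero on one of the two Selmer groups, every global class for the conjugate
character is a Selmer class. This proves that (b) implies (b$'$).

Conversely, assume (b$'$). The global Euler characteristic formula reads
\begin{equation}\label{eq:euler}
   \dim H^1(G_S,V_\xi)=1+\dim H^2(G_S,V_\xi)\qquad(\xi=\chi,\bar\chi).
\end{equation}
It gives $H^2(G_S,V_\chi)=0$. By Poitou--Tate duality, $\res_p$ is then injective on
$H^1(G_S,V_{\bar\chi})$. This group is non-zero by \eqref{eq:euler}, and it equals
$\Sel_{\bar\chi}$ by the first paragraph.
\end{proof}

\begin{proposition}\label{prop:alg}
Let $\chi(p)=1$.
\begin{itemize}
\item[(i)] $\cF_\chi(k,k/2)$ vanishes to order at least two at $k=2$.
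\item[(ii)] If $\Sel_\chi=0$, then $\ord_{(2,1)}\cF_\chi=1$.
\item[(iii)] If $\Sel_\chi\ne0$, then $\ord_{k=2}\cF_\chi(k,k/2)=2$ if and only if
\textup{(b)} holds.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $\Sel_\chi=0$, so that $n=1$ and $\tH^1=L\tilde q$. By
\eqref{eq:euler}, $H^1(G_S,V)\ne\Sel_\chi$. Lemma \ref{lem:psi} and \eqref{eq:obs} then give
$\beta(\tilde q)=0$, and (i) follows from \eqref{eq:bock}.

For $v=(0,1)$ we have $\psi_v^-=-\log_p\cy$. By \eqref{eq:wp}, \eqref{eq:obs} and local class
field theory,
\[
   \wp(\beta_v(\tilde q))=\pm\log_p(q).
\]
This is non-zero because $q$ is transcendental \cite{BDGP}. Now (ii) follows from
\eqref{eq:lower} and \eqref{eq:bock}.

Suppose next that $\Sel_\chi\ne0$. Then $n\ge2$, and \eqref{eq:lower} gives (i). By
\eqref{eq:bock}, the order in (iii) equals two if and only if $\dim\Sel_\chi=1$ and $\beta$
is bijective. By Lemma \ref{lem:b}, it is enough to show that this is equivalent to (b$'$).

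Assume (b$'$), and let $\beta(y)=0$. The second formula in \eqref{eq:obs} gives
$\psi\cup\wp(y)=0$, so $\wp(y)\in Lq$. By \eqref{eq:loc} and the injectivity of $\res_p$, we
get $\bar y=0$. Thus $y$ is a multiple of $\tilde q$. But
$\beta(\tilde q)=\pm\iota(\psi)$ is non-zero by Lemma \ref{lem:psi}. Hence $y=0$, and
$\beta$ is bijective.

Conversely, assume that $\dim\Sel_\chi=1$ and that $\beta$ is bijective. Then
$\iota(\psi)=\pm\beta(\tilde q)\ne0$, so $H^1(G_S,V)=\Sel_\chi$ by Lemma \ref{lem:psi}. By
\eqref{eq:wp}, the map $\wp$ is non-zero on $\tH^2$. So there is $y\in\tH^1$ with
$\wp(\beta(y))\ne0$. For this $y$, formula \eqref{eq:obs} shows that $\wp(y)\notin Lq$. Hence
$\res_p(\bar y)\ne0$ by \eqref{eq:loc}, and (b$'$) holds.
\end{proof}

\section{Proofs of the main results}

\subsection{Logarithms of points}
Since $A$ has a prime of multiplicative reduction, it has no complex multiplication. We use
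the following case of the $p$-adic analytic subgroup theorem \cite{FP}, for powers of $A$.
Here $\log_A:A(\overline\Q_p)\to\overline\Q_p$ is the logarithm attached to a non-zero
invariant differential over $\Q$.

\begin{theo}\label{th:trans}
If $P_1,\dots,P_m\in A(\overline\Q)$ are linearly independent over $\Z$, then
$\log_A(P_1),\dots,\log_A(P_m)$ are linearly independent over $\overline\Q$.
\end{theo}

\begin{lemma}\label{lem:points}
If $\chi(p)=1$ and $r(\chi)\ge1$, then $\res_p$ is non-zero on $\Sel_\chi$ and on
$\Sel_{\bar\chi}$.
\end{lemma}

\begin{proof}
The representation $A(F_\chi)\otimes\Q$ is rational, so $r(\bar\chi)=r(\chi)$. By symmetry it
suffices to treat $\Sel_\chi$.

Let $P_1,\dots,P_m$ be a basis of $A(F_\chi)$ modulo torsion. Choose a non-zero vector
$\sum P_i\otimes c_i$ in the $\bar\chi$-eigenspace of $A(F_\chi)\otimes\overline\Q$. After
enlarging $L$, its Kummer class defines an element $z\in\Sel_\chi$.

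Since $p$ splits completely in $F_\chi$, the logarithm identifies $H^1_f(\Q_p,V_\chi)$ with
$L$. It sends $\res_p(z)$ to $\sum c_i\log_A(P_i)$, which is non-zero by Theorem
\ref{th:trans}.
\end{proof}

\subsection{Proof of Theorem B}
Lemma \ref{lem:points} shows that (c) implies (b).

Assume (a), and write $L_p(\chi,k,s)=g_\chi\cF_\chi$ as in Proposition \ref{prop:div}. On the
line $s=k/2$, the left side has order two, and $\cF_\chi$ has order at least two by
Proposition \ref{prop:alg}(i). So $g_\chi$ is a unit, and $\cF_\chi$ has order exactly two,
both on that line and in the plane. Proposition \ref{prop:alg}(ii) now excludes
$\Sel_\chi=0$, and Proposition \ref{prop:alg}(iii) gives (b).

Assume (b) and $(\mathrm{MC}_\chi)$. Then $n=2$, and \eqref{eq:lower} and Proposition
\ref{prop:alg}(iii) give
\[
   2\le\ord_{(2,1)}\cF_\chi\le\ord_{k=2}\cF_\chi(k,k/2)=2 .
\]
As $g_\chi$ is a unit, (a) follows. The last assertion of the theorem is Proposition
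\ref{prop:mc}. \qed

\subsection{Proof of Theorem A}
Let $\chi$ be a character of $\mathrm{Gal}(F/\Q)$. It has $p$-power order and conductor prime
to $Np$. By Propositions \ref{prop:mc} and \ref{prop:div}, the functions $L_p(\chi,k,s)$ and
$\cF_\chi$ have the same order $d(\chi)$ at $(2,1)$.

The finiteness of $\Sha(A/F)[p^\infty]$ gives $\dim\Sel_\chi=r(\chi)$. The multiplicity of
$\chi$ in $\C[S_p(F)]$ is $e(\chi)$, so hypothesis 4 leaves three cases.
\begin{itemize}
\item If $e(\chi)=r(\chi)=0$, then $n=0$, and $d(\chi)=0$.
\item If $e(\chi)=1$ and $r(\chi)=0$, then $d(\chi)=1$ by Proposition \ref{prop:alg}(ii).
\item If $e(\chi)=r(\chi)=1$, then $d(\chi)=2$ by Theorem B.
\end{itemize}
In every case $d(\chi)=r(\chi)+e(\chi)$. Summing over $\chi$, we obtain
\[
   \ord_{(k,s)=(2,1)}L_p(F,k,s)=\mathrm{rank}_\Z A(F)+\#S_p(F). \qed
\]

\begin{thebibliography}{BDGP}

\bibitem[AS]{AS} A. Ash and G. Stevens, \emph{Modular forms in characteristic $\ell$ and
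special values of their $L$-functions}, Duke Math. J. 53 (1986).

\bibitem[BDGP]{BDGP} K. Barr\'e-Sirieix, G. Diaz, F. Gramain and G. Philibert, \emph{Une
preuve de la conjecture de Mahler--Manin}, Invent. Math. 124 (1996).

\bibitem[BD]{BD} M. Bertolini and H. Darmon, \emph{Hida families and rational points on
elliptic curves}, Invent. Math. 168 (2007).

\bibitem[BSW]{BSW} A. Burungale, C. Skinner and X. Wan, \emph{A refined non-vanishing of the
$p$-adic logarithm of a rational point on an abelian variety}, arXiv:2603.20886.

\bibitem[Da]{Da} H. Darmon, \emph{Integration on $\mathcal H_p\times\mathcal H$ and arithmetic
applications}, Ann. of Math. 154 (2001).

\bibitem[FKK]{FKK} J. Fearnley, H. Kisilevsky and M. Kuwata, \emph{Vanishing and non-vanishing
Dirichlet twists of $L$-functions of elliptic curves}, J. London Math. Soc. 86 (2012).

\bibitem[FP]{FP} C. Fuchs and D. H. Pham, \emph{The $p$-adic analytic subgroup theorem
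revisited}, $p$-Adic Numbers Ultrametric Anal. Appl. 7 (2015).

\bibitem[Gr]{Gr} R. Greenberg, \emph{Iwasawa theory for elliptic curves}, in Lecture Notes in
Math. 1716, Springer, 1999.

\bibitem[GS]{GS} R. Greenberg and G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods
of modular forms}, Invent. Math. 111 (1993).

\bibitem[GV]{GV} R. Greenberg and V. Vatsal, \emph{On the Iwasawa invariants of elliptic
curves}, Invent. Math. 142 (2000).

\bibitem[Hi]{Hi} H. Hida, \emph{Galois representations into $\mathrm{GL}_2(\Z_p[[X]])$ attached
to ordinary cusp forms}, Invent. Math. 85 (1986).

\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular
forms}, Ast\'erisque 295 (2004).

\bibitem[Ki]{Ki} K. Kitagawa, \emph{On standard $p$-adic $L$-functions of families of elliptic
cusp forms}, Contemp. Math. 165 (1994).

\bibitem[Li]{Li} B. Liehl, \emph{On the group $\mathrm{SL}_2$ over orders of arithmetic type},
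J. Reine Angew. Math. 323 (1981).

\bibitem[Ma]{Ma} K. Matsuno, \emph{An analogue of Kida's formula for the $p$-adic $L$-functions
of modular elliptic curves}, J. Number Theory 84 (2000).

\bibitem[MTT]{MTT} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the
conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986).

\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem[OA]{OA} OpenAI, \emph{The Selmer converse for elliptic curves at every prime},
preprint, 2026.

\bibitem[PW]{PW} R. Pollack and T. Weston, \emph{Kida's formula and congruences}, Doc. Math.,
Extra Volume Coates (2006).

\bibitem[Ro]{Ro} D. Rohrlich, \emph{$L$-functions and division towers}, Math. Ann. 281 (1988).

\bibitem[Sk]{Sk} C. Skinner, \emph{Multiplicative reduction and the cyclotomic main conjecture
for $\mathrm{GL}_2$}, Pacific J. Math. 283 (2016).

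\bibitem[SU]{SU} C. Skinner and E. Urban, \emph{The Iwasawa main conjectures for
$\mathrm{GL}_2$}, Invent. Math. 195 (2014).

\bibitem[Va]{Va} L. N. Vaserstein, \emph{The group $\mathrm{SL}_2$ over Dedekind rings of
arithmetic type}, Mat. Sb. 89 (1972).

\bibitem[Ve1]{Ve1} R. Venerucci, \emph{On the $p$-converse of the Kolyvagin--Gross--Zagier
theorem}, Comment. Math. Helv. 91 (2016).

\bibitem[Ve2]{Ve2} R. Venerucci, \emph{Exceptional zero formulae and a conjecture of
Perrin-Riou}, Invent. Math. 203 (2016).

\end{thebibliography}
\end{document}
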